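# Gray-Box Learning of Equations of Motion from a Single Snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear term of $\partial_tU=\nabla^2U+F(U)$ can be recovered from one snapshot, without knowledge of the initial field, its distribution, or the elapsed time. The initial field is random, ergodic and of full support, and $F$ only has to be smooth. The snapshot almost surely determines $F$ on the whole interval of values it displays, unless $F$ is affine or of Gompertz type there. These exceptions are genuine, and the Allen–Cahn equation is not among them. We then construct an estimator that uses one frame of one run, sampled at random positions. It converges almost surely as the box grows, for every positive sampling density and every noise level. Finally, we examine which assumptions are necessary.

## I. Introduction

Equations of motion for phase transformations are often known only in part. The diffusion operator follows from symmetry, while the local driving force has to be inferred from observations. This task is called gray-box learning, and a basic question is how much data it requires.

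Kiyani, Shukla, Karniadakis and Karttunen [1] addressed this question numerically. They combined extended physics-informed neural networks [2,3] with symbolic regression and recovered the Allen–Cahn term $U-U^3$ approximately, with noise of up to 9%. Their method needed 50–60 of the 100 available snapshots, each thinned in space. Rigorous guarantees for equation learning also rely on observing the evolution. Examples are the consistency of weak-form regression for increasingly dense space-time data [4], symbolic recovery in the limit of complete measurements [5], and noise-corrected moment equations for Allen–Cahn movies [6].

Less is known when only one time is observed. The closest result for an unknown function $F$ is due to Kaltenbacher and Rundell [7]. They use a final snapshot together with known initial and boundary data, and their analysis treats monotone snapshots in one dimension. Unknown initial states have been considered for linear diffusion equations [8]. Single snapshots have also been used to identify linear systems in a statistically stationary state [9], and to fit parameters to developed patterns numerically [10,11]. To our knowledge, no uniqueness theorem is available for a general smooth nonlinearity from one transient snapshot with unknown initial state.

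In this study, we prove such a theorem in every dimension and classify the exceptions. Although $\partial_tU$ is not observed, the snapshot must have a past. Diffusion erases the memory of short waves, so those that remain have been generated by $F$ from longer waves. With a wrong nonlinearity they do not match, and the mismatch grows too fast backward in time for any bounded solution to exist.

Several ingredients have earlier sources. The slaving of short waves underlies inertial manifolds [12], and our expansions resemble the Foias–Saut normal form [13]. Probing a nonlinearity with interacting waves is established in inverse problems [14], and poles at resonances are used as obstructions to integrability [15]. The extra symmetry of the logarithmic nonlinearity is known from Dorodnitsyn's group classification [16].

The article is organized as follows. Section II describes the model and states the uniqueness theorem. Section III converts the existence of a past into algebraic identities, and Section IV solves them. Noisy and sparse data are treated in Section V. Section VI discusses optimality, and Section VII gives a summary.

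## II. Phase-Field Modeling

We consider a non-conserved order parameter on $\mathbb R^d$, $d\ge1$, obeying

$$\partial_tU=\nabla^2U+F(U),\qquad U(\cdot,0)=U_0,\qquad F\in C^\infty(\mathbb R).\tag{1}$$

The field $U_0$ is measurable, with values in $[a,b]$, $a<b$. Let $\varphi_t$ be the flow of $\dot y=F(y)$, and assume that $\varphi_t(a)$ and $\varphi_t(b)$ exist up to the observation time $T>0$. The comparison principle gives $\varphi_t(a)\le U(\cdot,t)\le\varphi_t(b)$. We set

$$I=(\varphi_T(a),\varphi_T(b)).$$

A *profile* is a smooth periodic function $\psi(x_1)$ with values in $(a,b)$. We call $U_0$ *rich* if every profile is a locally uniform limit of translates of $U_0$.

A random field is *admissible* if it is stationary, ergodic, and has full support in the following sense: for every profile, ball and $\eta>0$, it is within $\eta$ of the profile on that ball with positive probability. By ergodicity, each such event occurs almost surely for some translate. Countably many events suffice, so almost every realization is rich.

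One example is a Poisson–Voronoi tessellation whose cells carry independent values, uniform on $[a,b]$. This is a continuum counterpart of the initial data in Ref. [1]. The field is mixing. It has full support because, with positive probability, each cube of a fine finite grid contains exactly one cell center, carrying a value close to $\psi$.

We say that $G\in C^\infty(\mathbb R)$ *explains* a function $W$ if, for some $\delta_0>0$, there is a bounded classical solution of

$$\partial_tV=\nabla^2V+G(V)\ \text{ on }\mathbb R^d\times(-\delta_0,0],\qquad V(\cdot,0)=W.\tag{2}$$

The duration $\delta_0$ may be arbitrarily short, and nothing is assumed about the earlier states of $V$ except boundedness.

**Theorem 1.** *Let $U_0$ be rich, and suppose that $G$ explains $U(\cdot,T)$. Then one of the following holds on $I$:*

1. *$G=F$.*
2. *$F$ and $G$ are both affine.*
3. *There are $y_0\notin I$, $A_1\ne0$, $A_0$ and $\lambda$ such that*
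$$F(y)=(y-y_0)\big(A_1\log|y-y_0|+A_0\big),\qquad G(y)=F(y)+\lambda(y-y_0).$$

We call $F$ *exceptional* if it is affine on $I$ or has the Gompertz form of case 3. No polynomial of degree at least two is exceptional.

Three standard facts will be used.

**(a) Locality.** Let $U^\psi$ solve Eq. (1) with another initial field $\psi$ taking values in $[a,b]$. By comparison, $|U^\psi-U|(\cdot,T)\le Ce^{T\nabla^2}|\psi-U_0|$.

**(b) Compactness.** Solutions of the equation in (2) with $|V|\le M$, and with $G$ in a compact subset of $C^\infty(\mathbb R)$, are precompact in $C^{2,1}_{\rm loc}(\mathbb R^d\times(-\delta_0,0])$. This follows from interior parabolic estimates.

**(c) Backward uniqueness.** If $w$ is smooth and bounded on $\mathbb R^d\times[t_1,t_2]$, satisfies $|\partial_tw-\nabla^2w|\le C|w|$, and vanishes at $t_2$, then $w\equiv0$. This follows from the half-space theorem of Ref. [17].

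## III. Backward Extension of a Snapshot

Assume the hypotheses of Theorem 1, and let $|V|\le M$. Fix $\delta<\delta_0$ such that $\nu=T/\delta$ is a positive integer. After modifying $F$ and $G$ outside a large interval, we may take both to have compact support.

Let $\psi$ be a profile, and translate $U$ and $V$ along a sequence for which $U_0$ converges to $\psi$. By (a) and (b), $U^\psi(\cdot,T)$ is the final state of a solution $V^\psi$ of the $G$-equation on $[-\delta,0]$, with $|V^\psi|\le M$. By (c), $V^\psi$ inherits every translation symmetry of $\psi$.

We use profiles of period $2\pi\sqrt\mu$, with $\mu\to0$. Put $x=x_1/\sqrt\mu$, and let $s$ be the time before the snapshot divided by $\mu$. Then $U^\psi$ and $V^\psi$ become functions on the circle $\mathbb R/2\pi\mathbb Z$ with

$$\begin{aligned}\partial_su&=-\partial_x^2u-\mu F(u),&&0\le s\le T/\mu,\\ \partial_sv&=-\partial_x^2v-\mu G(v),&&0\le s\le\delta/\mu,\end{aligned}\qquad v(\cdot,0)=u(\cdot,0).\tag{3}$$

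Constants below are independent of $\mu$, $s$ and $x$. The notation $O(\mu^\infty)$ means $O(\mu^p)$ for every $p$.

### A. Mode equations

Fix $c\in I$. For $H\in\{F,G\}$, let $c_H(\tau)$ solve $c_H'=-H(c_H)$ with $c_H(0)=c$. Take positive wavenumbers $k_1,\dots,k_n$. For nonempty $S\subseteq[n]=\{1,\dots,n\}$, write

$$k_S=\sum_{i\in S}k_i,\qquad\omega_S=\sum_{i\in S}k_i^2,$$

and let $\mathcal P(S)$ be the set of partitions of $S$. For a family $P$ of disjoint nonempty sets, define

$$D_P=\Big(\sum_{B\in P}k_B\Big)^2-\sum_{B\in P}k_B^2,$$

which is positive when $|P|\ge2$. The interaction of $n$ small waves on the background $c_H$ is described by

$$\frac{dY_S}{ds}=k_S^2Y_S-\mu\sum_{P\in\mathcal P(S)}H^{(|P|)}\big(c_H(\mu s)\big)\prod_{B\in P}Y_B.\tag{4}$$

Expand the coefficients of Eq. (4) in powers of $\mu$. The system then has a unique formal solution

$$X_S=e^{\omega_Ss}\sum_{p\ge0}\mu^pw_{S,p}(s),\qquad X_{\{i\}}(0)=1,$$

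with polynomials $w_{S,p}$. Indeed, at each order $w'-(k_S^2-\omega_S)w$ must equal an already known polynomial. For $|S|\ge2$ this equation has exactly one polynomial solution, and for $|S|=1$ the initial value fixes it.

The series $X_S$ is a symmetric function of $(k_i)_{i\in S}$. We denote it by $X^H(s;(k_i)_{i\in S})$, and its value at $s=0$ by $\Phi^H((k_i)_{i\in S})$. With one argument, $\Phi^H=1$.

For a partition $P$, let $X_P^H$ and $\Phi_P^H$ be these series evaluated at the arguments $(k_B)_{B\in P}$. By construction, the coefficients of $\Phi^H_P$ are rational in $k$. Their denominators are products of $D_{P'}$ with $P'\subseteq P$ and $|P'|\ge2$.

For any constants $\alpha_B$, put $\alpha_P=\prod_{B\in P}\alpha_B$. Then

$$Y_S=\sum_{P\in\mathcal P(S)}\alpha_PX^H_P\tag{5}$$

is again a formal solution of Eq. (4). To verify this, insert the equation for each $X_P^H$. Choosing $P$ and then grouping its blocks is the same as choosing a partition of $S$ and then partitioning each of its blocks.

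We now define the *mismatch amplitudes* $\beta_S$ recursively by

$$\Phi^F\big((k_i)_{i\in S}\big)=\sum_{P\in\mathcal P(S)}\Phi^G_P\prod_{B\in P}\beta_B.\tag{6}$$

The term $P=\{S\}$ is $\beta_S$ itself, and $\beta_{\{i\}}=1$. Each $\beta_S$ is a formal series in $\mu$ with rational coefficients. Their denominators are products of $D_P$, where $P$ consists of subsets of $S$. We write $\beta_n=\beta_{[n]}$.

**Proposition 1.** *For every $c\in I$ and $n\ge4\nu$, all coefficients of $\beta_n$ vanish identically in $k$.*

The proof occupies the rest of this section. We first relate the formal series to actual solutions. Set $\sigma=\log^2(1/\mu)$, and let a superscript $p$ denote truncation after $\mu^p$.

**Lemma 1.** *Suppose that $Y_S(0)=O(1)$ and that the $Y_S$ satisfy Eq. (4) on $[0,\sigma]$ up to errors $O(\mu^\infty)e^{k_S^2s}$. Fix $p\ge1$ and define $\alpha_S$ recursively by $Y_S(0)=\sum_{P\in\mathcal P(S)}\alpha_P\Phi_P^{H,p}$. Then*

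$$e^{-k_S^2\sigma}Y_S(\sigma)=(1+o(1))\,\alpha_S+O(\mu^p).$$

*Proof.* The $\alpha_S$ are bounded. The functions $\widetilde Y_S=\sum_P\alpha_PX_P^{H,p}$ have the same initial values as $Y_S$. By Eq. (5) and Taylor's theorem, they satisfy Eq. (4) up to $O(\mu^{p+1}\sigma^C)e^{k_S^2s}$.

In the variables $Z_S=e^{-k_S^2s}Y_S$, Eq. (4) reads

$$Z_S'=-\mu\sum_{P\in\mathcal P(S)}H^{(|P|)}(c_H(\mu s))\,e^{-D_Ps}\prod_{B\in P}Z_B.$$

This system is triangular, its coefficients are $O(\mu)$, and $\mu\sigma\to0$. Induction on $|S|$ and Gronwall's inequality show that $Z_S$ and $\widetilde Z_S$ are bounded and differ by $O(\mu^p)$.

In $\widetilde Z_S(\sigma)$, the term $P=\{S\}$ equals $(1+o(1))\alpha_S$. Every other term is $O(\sigma^Ce^{-D_P\sigma})=O(\mu^\infty)$. ∎

### B. Choice of the profile

Fix $n\ge4\nu$. Choose positive integers $k_i$ such that

$$\max k_i<1.1\min k_i,\qquad\sum_im_ik_i\ne0\ \text{ for all } m\in\mathbb Z^n \text{ with } 0<\sum_i|m_i|\le2n.\tag{7}$$

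The second condition has the following consequence.

**(U)** If $k_S$ is a sum of at most $|S|$ terms $\pm k_i$, then these terms are exactly the $k_i$ with $i\in S$.

The *order* of an integer $\xi$ is the least number of terms $\pm k_i$ with sum $\xi$. It is zero for $\xi=0$ and infinite if no such sum exists. Let $\Pi_j$ project onto the Fourier modes of order at least $j$, and let $\|\cdot\|$ be the normalized $L^2$ norm on the circle.

Choose an irrational $\gamma$ with $\max k_i^2<\gamma<2\min k_i^2$, and set

$$K=2\nu\gamma,\qquad\varepsilon=e^{-2\gamma T/\mu}=e^{-K\delta/\mu}.$$

These choices give

$$k_S^2>|S|\gamma\quad(|S|\ge2),\qquad k_{[n]}^2>nK.\tag{8}$$

**Lemma 2.** *For small $\mu$ there is a profile for which $u(\cdot,0)$ has mean $c+O(\varepsilon)$ and*

$$\|\Pi_ju(\cdot,0)\|\le C\varepsilon^j\quad(1\le j\le n+1).$$

*Moreover, for every $p$ and $S$, its Fourier coefficients satisfy*

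$$\varepsilon^{-|S|}\hat u(k_S,0)=\Phi^{F,p}\big((k_i)_{i\in S}\big)+O(\mu^p).\tag{9}$$

*Proof.* Put $J_H(\tau)=\partial_cc_H(\tau)=\exp\big(-\int_0^\tau H'(c_H)\big)$. We construct

$$\tilde u=c_F(\mu s)+\sum_{j=1}^{2n+2}\varepsilon^ju_j,\qquad u_1=2J_F(\mu s)\sum_ie^{k_i^2s}\cos k_ix.$$

For $j\ge2$ we require

$$\partial_su_j=-\partial_x^2u_j-\mu\sum_{r=1}^j\frac{F^{(r)}(c_F(\mu s))}{r!}\sum_{j_1+\dots+j_r=j}u_{j_1}\cdots u_{j_r},\tag{10}$$

where all $j_l\ge1$. We claim that $u_j$ can be chosen real, with frequencies that are sums of $j$ terms $\pm k_i$, and with $|u_j|\le Ce^{j\gamma s}$ on $[0,T/\mu]$.

This holds for $j=1$. Inductively, the coefficient $z$ of a frequency $\xi$ in $u_j$ solves

$$z'=\big(\xi^2-\mu F'(c_F(\mu s))\big)z+f,\qquad|f|\le Ce^{j\gamma s}.$$

Since $\gamma$ is irrational, $\xi^2\ne j\gamma$. Impose $z(0)=0$ if $\xi^2<j\gamma$, and $z(T/\mu)=0$ otherwise. The factors $J_F(\mu s)^{\pm1}$ are bounded, so variation of constants gives $|z|\le Ce^{j\gamma s}$ in both cases. This proves the claim.

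On $[0,T/\mu]$ we have $\varepsilon e^{\gamma s}\le\varepsilon^{1/2}$. Hence $\tilde u$ solves the first equation in (3) with residual $O(\mu\varepsilon^{n+1})$. Also $\tilde u(\cdot,T/\mu)=c_F(T)+O(\varepsilon^{1/2})$ and $c_F(T)\in(a,b)$, so this function defines a profile. The exact solution starting from it satisfies $u-\tilde u=O(\varepsilon^{n+1})$ uniformly, by the comparison principle in the original time direction. The assertions on the mean and on $\Pi_ju$ follow.

By (U), the frequency $k_S$ does not occur in $u_j$ for $j<|S|$. In Eq. (10) with $j=|S|$, the products of frequency $k_S$ correspond exactly to the ordered partitions of $S$. Thus $E_S(s)=\hat u_{|S|}(k_S,s)$ solves Eq. (4) with $H=F$, and $E_{\{i\}}(0)=1$.

Apply Lemma 1 to $E_S$. The bound $|E_S|\le Ce^{|S|\gamma s}$ and Eq. (8) give $\alpha_S=O(\mu^p)$ for $|S|\ge2$. Therefore $E_S(0)=\Phi^{F,p}+O(\mu^p)$. Since $\varepsilon^{-|S|}\hat u(k_S,0)=E_S(0)+O(\varepsilon)$, Eq. (9) follows. ∎

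### C. Bounds on the competing solution

Let $v$ correspond to this profile, and let $\bar v(s)$ be its spatial mean. Put $\rho(s)=\varepsilon e^{Ks}$, so that $\rho\le1$ on $[0,\delta/\mu]$ and $\rho(\delta/\mu)=1$.

**Lemma 3.** *For small $\mu$ and $1\le j\le n+1$, we have $\|\Pi_jv(\cdot,s)\|\le C\rho(s)^j$ on $[0,\delta/\mu]$. The functions $Y_S=\varepsilon^{-|S|}\hat v(k_S,s)$ satisfy Eq. (4) with $H=G$, up to errors $O(\varepsilon e^{(n+1)Ks})$.*

*Proof.* We begin with a linear estimate. Let $\ell>0$ have distance $\kappa>0$ from the squares of the integers. Suppose that $\partial_sw=-\partial_x^2w+f$ on $[0,s_1]$, with

$$\|w(0)\|\le C_0,\qquad\|w(s_1)\|\le C_0e^{\ell s_1},\qquad\|f(s)\|\le C_1e^{\ell s}.$$

Apply Duhamel's formula from $s=0$ to the modes with $\xi^2<\ell$, and from $s=s_1$ to the other modes. This gives

$$\|w(s)\|\le2(C_0+C_1/\kappa)\,e^{\ell s},\tag{11}$$

whatever the length $s_1$.

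We now argue by induction on $j$. Write $v=\bar v+v_<+\Pi_jv$, where $v_<$ contains the finitely many modes of orders $1,\dots,j-1$. By the induction hypothesis, a mode of order $i$ in $v_<$ has size $O(\rho^i)$. Taylor's theorem and the Lipschitz bound on $G$ give, pointwise,

$$G(v)=\sum_{r<j}\frac{G^{(r)}(\bar v)}{r!}\,v_<^r+O\big(\rho^j+|\Pi_jv|\big).\tag{12}$$

Expand each power into products of modes. A product whose orders add up to $m$ has size $O(\rho^m)$, and its frequency has order at most $m$. The projection $\Pi_j$ removes all products with $m<j$. Setting $N_j=\sup_s\rho^{-j}\|\Pi_jv\|<\infty$, we obtain

$$\|\Pi_jG(v)\|\le C(1+N_j)\rho^j.$$

Apply Eq. (11) to $w=\Pi_jv$, with $s_1=\delta/\mu$ and the irrational number $\ell=jK$. The bound at $s=0$ comes from Lemma 2. The bound at $s_1$ comes from $|v|\le M$ and $\rho(s_1)=1$. Thus $N_j\le C+C\mu(1+N_j)$, and $N_j\le C$ for small $\mu$.

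For the second assertion, take the coefficient of frequency $k_S$ in Eq. (12), with $j=|S|+1$. By (U), the contributing products with $m\le|S|$ correspond exactly to the ordered partitions of $S$. Consequently

$$\widehat{G(v)}(k_S)=\sum_{P\in\mathcal P(S)}G^{(|P|)}(\bar v)\prod_{B\in P}\hat v(k_B)+O(\rho^{|S|+1}).$$

Finally, $\bar v'=-\mu G(\bar v)+O(\mu\rho)$ and $\bar v(0)=c+O(\varepsilon)$, so $\bar v=c_G(\mu s)+O(\rho)$. Substituting this and dividing by $\varepsilon^{|S|}$ completes the proof. ∎

*Proof of Proposition 1.* On $[0,\sigma]$ the errors in Lemma 3 are $O(\mu^\infty)$, so Lemma 1 applies with $H=G$. Since $v(\cdot,0)=u(\cdot,0)$, Eqs. (6) and (9) give $\alpha_S=\beta_S^p+O(\mu^p)$ by induction on $|S|$.

On the other hand, $|Y_{[n]}|\le Ce^{nKs}$ and $k_{[n]}^2>nK$. Lemma 1 therefore gives $\alpha_{[n]}=O(\mu^p)$. As $p$ is arbitrary, every coefficient of $\beta_n$ vanishes at $k$.

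The vectors allowed by Eq. (7) are the integer points of an open cone, with finitely many hyperplanes removed. Such a cone contains arbitrarily large cubes, so a polynomial vanishing on these vectors is zero. Hence the rational coefficients of $\beta_n$ vanish identically. ∎

## IV. Identification of the Nonlinear Term

Proposition 1 concerns only high orders, with a threshold that depends on the unknown ratio $T/\delta$. We remove this dependence by showing that a mismatch at low order would create a pole at higher order.

We need three explicit formulas. With $\chi_H(\tau)=H''(c_H(\tau))J_H(\tau)$, the substitution $X_{\{1,2\}}=e^{(k_1^2+k_2^2)s}J_H(\mu s)w$ turns Eq. (4) into $w'-2k_1k_2w=-\mu\chi_H(\mu s)$. Since $\chi_H=\partial_cH'(c_H)$, this gives

$$\Phi^H(k_1,k_2)=\sum_{p\ge0}\frac{(-1)^p\mu^{p+1}}{(2k_1k_2)^{p+1}}\,\partial_c(H\partial_c)^pH'(c).\tag{13}$$

Next, $X_B=O(\mu)$ for $|B|\ge2$, and so for $n\ge2$

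$$\Phi^H(k_1,\dots,k_n)=\frac{\mu H^{(n)}(c)}{k_{[n]}^2-\omega_{[n]}}+O(\mu^2).\tag{14}$$

Finally, let $Q=2(k_1k_2+k_1k_3+k_2k_3)$ and suppose $H'''(c)=0$. The coefficient $w$ of $\mu^2$ in $e^{-\omega_{[3]}s}X_{[3]}$ solves

$$w'-Qw=sHH''''-(H'')^2\sum_{i<j}\frac1{2k_ik_j},$$

with $H$ and its derivatives evaluated at $c$. In this case

$$\Phi^H(k_1,k_2,k_3)=\mu^2\left[\frac{(H'')^2(k_1+k_2+k_3)}{2k_1k_2k_3\,Q}-\frac{HH''''}{Q^2}\right]+O(\mu^3).\tag{15}$$

The form $Q$ has rank three and is therefore irreducible. Equations (14) and (15) show that, if $H''(c)\ne0$, some coefficient of $\Phi^H(k_1,k_2,k_3)$ has a pole along $Q=0$.

**Lemma 4.** *If $G''(c)\ne0$, $m\ge2$ and $\beta_{m+2}=0$, then $\beta_m=0$.*

*Proof.* Let $P_0=\{[m],\{m+1\},\{m+2\}\}$. The quadratic form $D_{P_0}$ has rank three, so it is irreducible. The monomials of any $D_P$ with $|P|\ge2$ are precisely the $k_ik_j$ with $i,j$ in different blocks, and they determine $P$. Thus $D_{P_0}$ divides no other such $D_P$.

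Call a formal series *regular* if none of its coefficients has a pole along $D_{P_0}=0$. Regular series form a ring. Consider Eq. (6) for $S=[m+2]$.

- The left side is regular. Its denominators involve only families of singletons, whereas $m\ge2$.
- Each $\beta_B$ with $B\ne S$ is regular, since its denominators involve only indices in $B$. Also $\beta_S=0$.
- Each $\Phi_P^G$ with $P\ne P_0$ is regular, since $P_0\subseteq P$ would force $P=P_0$.

It follows that the remaining term, $\beta_m\Phi^G_{P_0}$, is regular.

Suppose $\beta_m\ne0$. Its first nonzero coefficient depends only on $k_1,\dots,k_m$, so $D_{P_0}$ divides neither its numerator nor its denominator. Hence $\beta_m$ is a power of $\mu$ times an invertible regular series, and $\Phi_{P_0}^G$ is regular. But $\Phi^G_{P_0}=\Phi^G(k_{[m]},k_{m+1},k_{m+2})$ has a pole along $D_{P_0}=0$, by Eqs. (14) and (15). This is a contradiction. ∎

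**Lemma 5.** *For every $c\in I$, $\beta_2=0$.*

*Proof.* If $G''(c)\ne0$, start from an even $n\ge4\nu$ and apply Lemma 4 repeatedly.

Suppose instead that $G''$ vanishes near $c$. Then $\Phi^G=0$ whenever it has at least two arguments, so $\beta_n=\Phi^F(k_1,\dots,k_n)$. Proposition 1 and Eq. (14) give $F^{(n)}(c)=0$ for all $n\ge4\nu$.

Assume that there is a largest $q\ge2$ with $F^{(q)}(c)\ne0$. We claim that $X^F_S$ has order at least $(|S|-1)/(q-1)$ in $\mu$. We also claim that, when this number is an integer $p$, the coefficient of $\mu^p$ is $F^{(q)}(c)^pe^{\omega_Ss}$ times a number that is positive for positive $k$.

Both claims follow by induction on $|S|$. In Eq. (4), partitions with more than $q$ blocks contribute the zero series. A partition with $r$ blocks, $2\le r\le q$, contributes at order at least $1+(|S|-r)/(q-1)$. The linear term with $r=1$ only affects higher orders. The claimed order can therefore be attained only when $r=q$ and every block has size congruent to $1$ modulo $q-1$. Such partitions exist when $p\ge1$ is an integer. Their positive factors are added and divided by $k_S^2-\omega_S>0$, which proves the claims.

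Thus $\beta_n\ne0$ for every $n=1+p(q-1)$, contradicting Proposition 1. So $F^{(r)}(c)=0$ for all $r\ge2$, and $\beta_2=0$.

The two kinds of points just considered form a dense subset of $I$. By Eq. (13), the coefficients of $\beta_2=\Phi^F(k_1,k_2)-\Phi^G(k_1,k_2)$ are continuous in $c$. ∎

*Proof of Theorem 1.* Lemma 5 and Eq. (13) show that

$$(F\partial_c)^pF'-(G\partial_c)^pG'$$

is constant on $I$ for every $p\ge0$. Put $h=F-G$. The cases $p=0,1,2$ give, in turn,

$$h''=0,\qquad hF''=C_2,\qquad h\,(FF'')'=C_3,\tag{16}$$

with constants $C_2,C_3$. If $h\equiv0$, we are in case 1. If $h\not\equiv0$ and $C_2=0$, then $F''=0$ and we are in case 2.

Otherwise $h$ has no zero in $I$, and $F''=C_2/h$. The last identity in (16) then says that $F'-h'F/h$ is constant. Differentiation yields

$$F''=h'\,(F/h)'.\tag{17}$$

Since $F''\ne0$, we have $h'\ne0$. Hence $h=-\lambda(y-y_0)$ with $y_0\notin I$. Integrating $F''=C_2/h$ gives

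$$F=(y-y_0)(A_1\log|y-y_0|+A_0)+A_2,\qquad A_1\neq0.$$

The right side of Eq. (17) equals $F''-A_2/(y-y_0)^2$. Thus $A_2=0$, which is case 3. ∎

## V. Noisy Data Analysis

We now turn to finite, noisy data. Let $U_0$ be an admissible random field. Equation (1) is run once in the box $[-2L,2L]^d$, with periodic boundary conditions and with the restriction of $U_0$ as initial field. Denote the solution by $U^L$. The data are

$$y_i=U^L(x_i,T)+e_i.$$

Here the $x_i$ are the points in the box of a Poisson process on $\mathbb R^d$ of intensity $\theta>0$. The errors are independent and identically distributed, with $\mathbb E|e_i|<\infty$ and $\mathbb Ee_i=0$. The initial field, positions and errors are mutually independent. Neither $T$, nor the law of $U_0$, nor the law of the errors is known.

We assume that $F$ belongs to a given compact set $\mathcal C\subset C^\infty(\mathbb R)$. We also fix a lower bound $\delta_0\le T$ and a bound $M$ for $|\varphi_t(a)|$ and $|\varphi_t(b)|$ on $[0,T]$. Let $\mathcal R_G$ be the set of final states in Eq. (2) with this $\delta_0$ and with $|V|\le M$.

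Enumerate, by $l=1,2,\dots$, all finite lists $(g_1,\dots,g_r)$ of indicator functions of cubes with rational vertices. For the $l$-th list put $f_l(W)=\prod_j\int g_jW$.

**Algorithm 1. Gray-box learning from one snapshot.**

1. For each list, compute
$$\hat m_l=\frac1{(2L)^d\,\theta^r}\int_{[-L,L]^d}\ \sum_{i_1,\dots,i_r\text{ distinct}}\ \prod_{j=1}^rg_j(x_{i_j}-z)\,y_{i_j}\,dz.$$
2. Over $G\in\mathcal C$ and probability measures $\zeta$ on $\mathcal R_G$, minimize
$$\mathrm{Loss}(G,\zeta)=\sum_l2^{-l}\min\Big\{1,\Big|\hat m_l-\int f_l\,d\zeta\Big|\Big\}.$$
3. Return the function $\widehat F_L=G$ from any minimizing pair.

**Theorem 2.** *Minimizers exist. If $F$ is not exceptional, then almost surely $\widehat F_L\to F$ as $L\to\infty$, uniformly on $I$ together with all derivatives. This holds for every $\theta>0$ and every error law as above.*

*Proof.* By (b), the set $\{(G,W):G\in\mathcal C,\ W\in\mathcal R_G\}$ is compact, where $W$ carries the topology of locally uniform convergence. Hence $\mathcal R=\bigcup_{G\in\mathcal C}\mathcal R_G$ is compact. The set of pairs $(G,\zeta)$ is then also compact, with weak convergence for $\zeta$. The loss is continuous, so minimizers exist.

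Let $\zeta_0$ be the law of the whole-space snapshot $U(\cdot,T)$. It is carried by $\mathcal R_F$. We show that, almost surely,

$$\hat m_l\to\int f_l\,d\zeta_0\quad\text{for every }l.\tag{18}$$

First replace $U^L$ by $U$. For large $L$, the integrand in step 1 then coincides with an integrable stationary field in $z$. This field is ergodic, because $U_0$ is ergodic and the independent marked Poisson process is mixing. Errors at distinct points are independent and centered, so they drop out of its expectation. By the multivariate Mecke formula [18], the expectation is $\theta^r\,\mathbb Ef_l(U(\cdot,T))$. The pointwise ergodic theorem for averages over cubes [19] gives Eq. (18) for $U$.

By (a), $U^L(\cdot,T)-U(\cdot,T)\to0$ uniformly on $[-3L/2,3L/2]^d$. Restoring $U^L$ therefore changes $\hat m_l$ by at most $o(1)$ times the same average with $y_i$ replaced by $1+M+|e_i|$. That average converges by the ergodic theorem. This proves Eq. (18).

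It follows that $\mathrm{Loss}(F,\zeta_0)\to0$, and so the minimal loss tends to zero. Any limit point $(G,\zeta)$ of minimizers thus satisfies $\int f_l\,d\zeta=\int f_l\,d\zeta_0$ for all $l$. The $f_l$ and the constants span an algebra that separates the points of $\mathcal R$. By the Stone–Weierstrass theorem, $\zeta=\zeta_0$.

Hence $\zeta_0(\mathcal R_G)=1$, and $G$ explains the snapshot of some rich initial field. Theorem 1 gives $G=F$ on $I$. Since this holds for every limit point, compactness of $\mathcal C$ gives the stated convergence. ∎

Theorem 2 also yields symbolic recovery. Let $\mathcal C$ consist of the polynomials of bounded degree with bounded coefficients, and let $F=U-U^3\in\mathcal C$. Convergence on an interval implies convergence of the coefficients. Almost surely, for all large $L$, discarding the coefficients of modulus below $1/2$ leaves exactly the terms $U$ and $U^3$, and their coefficients converge to $1$ and $-1$.

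## VI. Optimal Datasets

One snapshot is the smallest possible number, and Theorem 2 shows that there is no positive threshold for the sampling density. We now examine the remaining features of Theorem 1.

*The exceptions occur.* Suppose that $F$ and $G$ have the forms of case 3 on a neighborhood of $\bar I$. Let $m(t)$ solve $(\log m)'=A_1\log m+\lambda$ with $m(0)=1$. Substitution shows that

$$V=y_0+m(t)\big(U(x,T+t)-y_0\big)$$

solves Eq. (2) for a short time. Similarly, suppose that $F=A_1y+A_0$ and $G=\tilde A_1y+\tilde A_0$ near $\bar I$. Then $V=m(t)U(x,T+t)+r(t)$ solves Eq. (2) for a short time if

$$m'=(\tilde A_1-A_1)m,\qquad r'=\tilde A_1r+\tilde A_0-mA_0,\qquad m(0)=1,\quad r(0)=0.$$

*The interval cannot be enlarged.* Any $G$ that equals $F$ on a neighborhood of $\bar I$ explains the snapshot, because $U$ itself stays in that neighborhood shortly before $T$.

*Some condition on the initial field is necessary.* The kink $\tanh(x_1/\sqrt2)$ is stationary for the Allen–Cahn equation. It is also a snapshot of the traveling front $\tanh(x_1/\sqrt2+\lambda t)$, which solves Eq. (2) with $G=y-y^3+\lambda(1-y^2)$ for any $\lambda$.

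*The unit of time is not determined.* If the competing equation has an unknown diffusion constant $D$, rescaling time shows that Theorem 1 applies to $G/D$. A snapshot fixes this ratio and leaves $D$ free.

For Allen–Cahn phase separation with $-1<a<0<b<1$, the intervals $[\varphi_t(a),\varphi_t(b)]$ increase with $t$. The snapshot then determines $F$ at every value visited during the run. By (c), it also determines the earlier states: any explanation $V$ equals $U(\cdot,T+t)$ on their common time interval.

## VII. Summary

We have shown that one snapshot of a reaction-diffusion field with rich, unknown initial data determines a smooth nonlinearity on its range. The only exceptions are the affine and Gompertz families. For the Allen–Cahn equation, the form and coefficients are recovered consistently from a single frame, at any positive sampling density and any noise level. In comparison, the recovery in Ref. [1] is numerical, uses at least half of the frames, and was tested up to 9% noise.

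The two results concern different regimes. Reference [1] studies a particular network on a fixed grid, whereas our theorems concern the continuum equation in a large box. They do not cover initial fields or sampling positions confined to a fixed pixel lattice. We obtain no convergence rate, and Algorithm 1 is not claimed to be computationally efficient. Quantitative bounds on the box size, practical algorithms, and extensions to conserved dynamics remain open.
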